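\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,url}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\Combo}{\textup{\textsf{Combo-BST}}}
\newcommand{\Save}{\textup{\textsf{SaveState}}}
\newcommand{\Load}{\textup{\textsf{LoadState}}}
\newcommand{\Flatten}{\textup{\textsf{Flatten}}}
\newcommand{\Unflatten}{\textup{\textsf{Unflatten}}}

\title{Combining Binary Search Trees with One Finger}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Demaine, Iacono, Langerman, and \"Ozkan proved that the well-behaved bounds of
a constant number of online binary search tree data structures (BSTs) can all
be met by a single BST, which needs only $O(\log n)$ bits per node if the given
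ones do. We give a short, self-contained proof of their theorem. The original
proof restores the initial tree from a log of operations. The log is read with
additional fingers, and these must be simulated by one. We observe that each
entry of the log can be stored in the node where the finger will be when that
entry is needed. Two short loops and one integer per node then replace the
buffer that held the log and the entire simulation of multiple fingers.
\end{abstract}

\section{Introduction}

A binary search tree (BST) that rearranges itself can exploit many kinds of
regularity in an access sequence. Splay trees have the static optimality and
working set bounds~\cite{ST85} and the dynamic finger
bound~\cite{CMSS00,Cole00}. Tango trees are
$O(\log\log n)$-competitive~\cite{DHIP07}, and a recent tree of Cao, Qi, and
Wang has the unified bound~\cite{CQW26}. A dynamically optimal BST would have
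every such guarantee at once, but none is known, despite recent
progress~\cite{CHH26}. It is therefore useful to be able to merge guarantees
that were proved for different structures.

The natural method is to switch between the structures from time to time,
since $O(n)$ rotations turn any tree into any other on the same
keys~\cite{CW82}. Switching of this kind appears in a course
exercise~\cite{MIT05} and in the learning-based BSTs of Iacono~\cite{Iac13}
and of Chalermsook et al.~\cite{CGKMS18}, all of which use unrestricted memory
outside the tree. Demaine, Iacono, Langerman, and \"Ozkan~\cite{DILO13} proved
a general combination theorem that needs no such memory. Their structure runs
the given BSTs in alternating rounds and restores the initial tree after each
round. Most of their proof serves this restoration. They record operations in
a buffer spread over the tree, traverse the buffer with additional fingers, and
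simulate all the fingers by one. The simulation maintains the Steiner tree of
the fingers and represents each of its long paths by two deques embedded in the
BST. It was later refined, using the same components, in~\cite{CGKMS18}. We
know of no other proof of the combination theorem.

\paragraph{Results and Implications.}
We prove the theorem of Demaine et al.\ directly with one finger. The proof
has no auxiliary data structure and no potential function, and it invokes no
earlier result. It also shows that one hypothesis, a worst-case limit on the
cost of a single access, can be dropped.

Several ingredients are borrowed. The rounds, the way of counting them, and the
idea of restoring a tree by undoing its conversion into a path are
from~\cite{DILO13}. The conversion we use is the tree-to-vine procedure of
Stout and Warren~\cite{SW86}, who build on Day~\cite{Day76}. Encoding a tree by
a sequence of rotation counts goes back to Zerling~\cite{Zer85}. Our
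contribution consists of two observations. First, the counts can be placed in
the nodes so that the finger that rebuilds the tree always stands on the count
it needs next. Second, rebuilding touches every node, so it serves any access
that was interrupted at the end of a round.

\subsection{Preliminaries}\label{sec:prelim}

\paragraph{The BST model.}
We use the model of~\cite{DILO13}. The tree holds a fixed set of $n\ge2$ keys,
and we identify nodes with their keys. There is one \emph{finger}, initially at
the root. An \emph{operation} moves the finger to a child or to the parent, or
rotates the finger's node with its parent; in a rotation the finger stays with
its node. A node is \emph{touched} when the finger arrives at it, and its
fields may then be read and written. An access to $x$ is served by any sequence
of operations that touches~$x$.

A data structure is \emph{online} if its operations do not depend on future
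accesses. It is \emph{real-world}~\cite{BCFL12} if its memory consists of
$O(\log n)$ additional bits in each node and $O(1)$ registers of $O(\log n)$
bits. We write $\cost(\A,T,X)$ for the number of operations that $\A$ performs
on the access sequence $X$ when started on the tree~$T$.

\begin{defn}[Demaine et al.~\cite{DILO13}]\label{def:wb}
An amortized bound for $\A$ with overhead $f(n)$ charges an amount
$\tau(\A,T,X,i)$ to the $i$th access of $X$, in such a way that
\[
  \cost(\A,T,X)\;\le\;\TT(\A,T,X):=\sum_{i=1}^{|X|}\tau(\A,T,X,i)+f(n).
\]
For a contiguous subsequence $X'$ of $X$, let $\TT_{X'}(\A,T,X)$ be the sum of
$\tau(\A,T,X,i)$ over the positions $i$ that $X'$ occupies in $X$. The bound is
\emph{well-behaved} if, for some constants $C_0,C_1>0$,
\begin{itemize}
\item[\textup{(i)}] no single access costs more than $C_1f(n)$, and
\item[\textup{(ii)}] $\TT(\A,T,X')\le C_0\,\TT_{X'}(\A,T,X)+C_1f(n)$ for all
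  $T$, $X$, and $X'$.
\end{itemize}
\end{defn}

We need only the following immediate consequence of (ii), which bounds the cost
of a fresh run on $X'$ by the charges of $X'$ within $X$:
\begin{equation}\label{eq:wb}
  \cost(\A,T,X')\;\le\;C_0\,\TT_{X'}(\A,T,X)+C_1f(n).
\end{equation}

\paragraph{The parameter $f(n)$.}
The structure of~\cite{DILO13} receives $f(n)$ as a parameter and counts up to
a constant multiple of it in its registers. The assertion that it is real-world
thus presupposes that $f(n)$ fits in $O(1)$ registers, that is,
$f(n)=n^{O(1)}$. We keep this convention for the real-world assertion; a remark
in Section~\ref{sec:combo} relaxes it. The time bound holds for every
$f(n)\ge n$.

\subsection{Our Results}

\begin{thm}\label{thm:main}
Let $\A_0,\dots,\A_{k-1}$ be a constant number of online BST data structures,
each with a well-behaved bound with overhead $f(n)\ge n$. There is an online
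BST data structure \Combo\ with the following property. When it executes any
access sequence $X$ from any initial tree $T$, it spends
\[
  O\Bigl(\,\min_{j}\TT_{X'}(\A_j,T,X)+f(n)\Bigr)
\]
operations on each contiguous subsequence $X'$ of $X$. If every $\A_j$ is
real-world, then \Combo\ is real-world. Condition~\textup{(i)} of
Definition~\ref{def:wb} is not required.
\end{thm}

The main theorem of~\cite{DILO13} is the case $k=2$: as the amortized bound of
\Combo, charge each access its actual cost. Consequences of that theorem can
therefore be derived without multiple fingers. The simulation of multiple
fingers is a separate result of~\cite{DILO13}, with other uses, and we neither
use nor reprove it.

\paragraph{Organization and Roadmap.}
Section~\ref{sec:state} shows how one finger can save and restore a tree.
Section~\ref{sec:combo} defines \Combo, and Section~\ref{sec:analysis} bounds
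its cost.

\section{Saving and Loading a Tree with One Finger}\label{sec:state}

\paragraph{ADT.}
We need two procedures. \Save\ is called once and memorizes the current tree.
\Load\ may be called at any later time and brings that tree back.

\paragraph{Implementation.}
A \emph{lift} moves the finger to its left child and rotates. A \emph{drop}
moves the finger to its right child and rotates. After a lift, the node where
the finger used to be is the right child of the finger. Hence a drop undoes a
lift, restoring both the tree and the finger.

Give each node $v$ one integer field $c(v)$, and consider the following loops.

\begin{quote}
\Flatten: Move the finger to the root. Then repeat:
\begin{enumerate}
\item While the finger has a left child, lift.
\item If \emph{recording}, write the number of lifts just made into the field
  $c$ at the finger.
\item If the finger has no right child, stop. Otherwise move to the right
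  child.
\end{enumerate}
\Unflatten: Repeat:
\begin{enumerate}
\item Read the field $c$ at the finger, and then drop that many times.
\item If the finger is at the root, stop. Otherwise move to the parent.
\end{enumerate}
\end{quote}

Both \Save\ and \Load\ consist of \Flatten\ followed by \Unflatten. The only
difference is that \Save\ records and \Load\ does not.

\begin{lem}\label{lem:state}
Suppose \Save\ is called on a tree $T$. This call and every later call of
\Load, whatever operations were performed in between, ends with the tree $T$
and with the finger at its root. Each call touches every node and performs at
most $7n$ operations. Every $c(v)$ is less than~$n$.
\end{lem}

\begin{proof}
Let $v_1<\dots<v_n$ be the nodes. A \emph{configuration} is a tree together
with a position of the finger.

Once \Flatten\ has reached the root, the finger is on the right spine before
every lift, and the lift lengthens this spine by one node. So there are fewer
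than $n$ lifts in all. We claim that iteration $i$ begins with the finger at
the root of a subtree that consists of $v_i,\dots,v_n$ and hangs below the
right path $v_1,\dots,v_{i-1}$. This is clear for $i=1$. Lifts rearrange that
subtree and keep the finger at its root. When they stop, the finger has no left
child, so it is at $v_i$ and its right subtree consists of
$v_{i+1},\dots,v_n$. If $i<n$, moving right establishes the claim for $i+1$.
Thus \emph{every} run of \Flatten\ ends in the same configuration: the right
path $v_1,\dots,v_n$ with the finger at $v_n$.

Now consider the recording run on $T$. Let $S_i$ and $E_i$ be its
configurations just before and just after the lifts of iteration $i$. The
finger is at $v_i$ in $E_i$, so the number of these lifts is stored in
$c(v_i)$, and it is never overwritten. An iteration of \Unflatten\ that starts
in $E_i$ therefore reads $c(v_i)$, undoes exactly these lifts, and arrives at
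$S_i$. If $i>1$, it then moves to the parent, which gives $E_{i-1}$. If $i=1$,
it stops. By the previous paragraph, \Unflatten\ always starts in $E_n$. Hence
it always ends in $S_1$, which is $T$ with the finger at the root.

The finger passes through all of $v_n,\dots,v_1$. \Flatten\ takes fewer than
$n$ operations to reach the root, $2n$ for the lifts, and $n$ for the moves to
the right. \Unflatten\ reverses the lifts and the moves to the right in fewer
than $3n$ operations.
\end{proof}

\section{Combo-BST}\label{sec:combo}

Let $C_1$ be the largest of the additive constants of the $k$ given bounds, so
that \eqref{eq:wb} holds with this $C_1$ for each of them. Put
\[
  B=\lceil(2C_1+1)f(n)\rceil .
\]

\begin{quote}
\Combo: Call \Save. Then, for $\mu=0,1,\dots,k-1,0,1,\dots$, perform a
\emph{round}:
\begin{enumerate}
\item Start $\A_\mu$ afresh and pass it the accesses as they arrive. Stop it as
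  soon as it has performed $B$ operations in total, even in the middle of an
  access.
\item Call \Load. This ends the current access.
\end{enumerate}
\end{quote}

To permit fresh starts, we keep the initial node fields and registers of each
$\A_j$ unchanged and let $\A_j$ run on working copies. During \Save\ and \Load\
we reset the working copies in every node that is touched, and those of the
registers at the end. By Lemma~\ref{lem:state}, each round then begins with the
initial tree $T$, the finger at the root, and the initial memory of $\A_\mu$.

The \emph{block} of a round is the sequence of accesses passed to $\A_\mu$ in
it. The blocks partition $X$ into contiguous subsequences. A round is
\emph{complete} if it reaches step~2; only the last round can be incomplete. We
count \Save\ as part of the first access, and so of the first round.

\begin{lem}\label{lem:combo}
\Combo\ is an online BST data structure. Each round costs at most $B+14n$, and
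the block $Y$ of a complete round of $\A_j$ satisfies $\cost(\A_j,T,Y)\ge B$.
If every $\A_j$ is real-world, then so is \Combo.
\end{lem}

\begin{proof}
Each access is either finished by $\A_\mu$ or interrupted by \Load, which
touches every node and in particular the requested one. No future access is
consulted. A round consists of at most $B$ operations of $\A_\mu$ and at most
two calls that cost at most $7n$ each. Since $\A_j$ is online and starts
afresh, the $B$ operations it performs in a complete round are the first $B$
operations of its execution of $Y$ from $T$.

A node holds $c(v)$ and two copies of the fields of each $\A_j$. The registers
hold two copies of the registers of each $\A_j$, the numbers $\mu$ and $B$, a
counter up to $B$, and a counter up to $n$ for lifts and drops. This proves the
last assertion.
\end{proof}

\paragraph{Remark.}
The last assertion extends to all $f$ with $\log f(n)=O(n\log n)$. Round $B$ up
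to the form $n2^b$, which at most doubles it, and store $b$ in a register. Keep
the operation count modulo $n$ in a register and the quotient in the nodes,
$O(\log n)$ bits per node in key order. After every $n$ operations of $\A_\mu$,
mark the finger's node, increment the quotient and test its bit $b$ in one
in-order traversal, and return to the mark by another. Each round still costs
$O(f(n))$.

\section{Analysis}\label{sec:analysis}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:combo}, only the cost remains to be bounded. Fix $T$, $X$,
$X'$, and any index $j$. Write $f=f(n)$ and $t=\TT_{X'}(\A_j,T,X)$, and let
$C_0$ be the multiplicative constant of the bound of $\A_j$.

Let $q$ be the number of complete rounds of $\A_j$ whose blocks lie inside
$X'$. Cutting $X'$ at both ends of these blocks leaves at most $2q+1$
contiguous pieces $Y$, and their charges $\TT_Y(\A_j,T,X)$ add up to $t$. The
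$q$ blocks are among the pieces, so Lemma~\ref{lem:combo} and \eqref{eq:wb}
give
\[
  q(2C_1+1)f\;\le\;qB\;\le\;\sum_Y\cost(\A_j,T,Y)\;\le\;C_0t+(2q+1)C_1f .
\]
Hence $qf\le C_0t+C_1f$.

Let $r$ be the number of rounds whose blocks meet $X'$. These rounds are
consecutive, and all but possibly the first and the last are complete and have
their blocks inside $X'$. One of any $k$ consecutive rounds belongs to $\A_j$.
Therefore $r-2<k(q+1)$, and so $r\le k(q+2)$. Since $f\ge n$, each round costs
at most $B+14n\le(2C_1+16)f$. The number of operations spent on $X'$ is thus at
most
\[
  k(q+2)(2C_1+16)f\;\le\;k(2C_1+16)\bigl(C_0t+(C_1+2)f\bigr)\;=\;O(t+f).
\]
This holds for every $j$, and in particular for one that minimizes $t$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{BCFL12}
P.~Bose, S.~Collette, R.~Fagerberg, and S.~Langerman.
De-amortizing binary search trees.
In \emph{ICALP}, 2012. arXiv:1111.1665.

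\bibitem{CQW26}
Y.~Cao, H.~Qi, and H.~Wang.
An online binary search tree with the unified bound.
arXiv:2611.16272, 2026.

\bibitem{CGKMS18}
P.~Chalermsook, M.~Goswami, L.~Kozma, K.~Mehlhorn, and T.~Saranurak.
Multi-finger binary search trees.
In \emph{ISAAC}, 2018. arXiv:1809.01759.

\bibitem{CHH26}
P.~Chmel, B.~Haeupler, R.~Hlad\'ik, M.~Kouck\'y, A.~Roeyskoe, V.~Rozho\v{n},
O.~Sladk\'y, and R.~E. Tarjan.
Splay trees are almost dynamically optimal.
arXiv:2607.18498, 2026.

\bibitem{Cole00}
R.~Cole.
On the dynamic finger conjecture for splay trees. Part II: The proof.
\emph{SIAM J. Comput.}, 30(1):44--85, 2000.

\bibitem{CMSS00}
R.~Cole, B.~Mishra, J.~P. Schmidt, and A.~Siegel.
On the dynamic finger conjecture for splay trees. Part I: Splay sorting
$\log n$-block sequences.
\emph{SIAM J. Comput.}, 30(1):1--43, 2000.

\bibitem{CW82}
K.~Culik~II and D.~Wood.
A note on some tree similarity measures.
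\emph{Inf. Process. Lett.}, 15(1):39--42, 1982.

\bibitem{Day76}
A.~C. Day.
Balancing a binary tree.
\emph{Comput. J.}, 19(4):360--361, 1976.

\bibitem{DHIP07}
E.~D. Demaine, D.~Harmon, J.~Iacono, and M.~P\u{a}tra\c{s}cu.
Dynamic optimality---almost.
\emph{SIAM J. Comput.}, 37(1):240--251, 2007.

\bibitem{DILO13}
E.~D. Demaine, J.~Iacono, S.~Langerman, and \"O.~\"Ozkan.
Combining binary search trees.
In \emph{ICALP}, LNCS 7965, pages 388--399, 2013. arXiv:1304.7604.

\bibitem{Iac13}
J.~Iacono.
In pursuit of the dynamic optimality conjecture.
arXiv:1306.0207, 2013.

\bibitem{MIT05}
MIT 6.897, Advanced Data Structures (E.~D. Demaine and M.~P\u{a}tra\c{s}cu).
Solution to Problem~2, Spring 2005.
\url{https://classes.csail.mit.edu/6.897/spring05/psets/ps2-sol.pdf}.

\bibitem{ST85}
D.~D. Sleator and R.~E. Tarjan.
Self-adjusting binary search trees.
\emph{J. ACM}, 32(3):652--686, 1985.

\bibitem{SW86}
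Q.~F. Stout and B.~L. Warren.
Tree rebalancing in optimal time and space.
\emph{Commun. ACM}, 29(9):902--908, 1986.

\bibitem{Zer85}
D.~Zerling.
Generating binary trees using rotations.
\emph{J. ACM}, 32(3):694--701, 1985.

\end{thebibliography}

\end{document}
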